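\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{{\rm span\,}}
\newcommand{\conv}{{\rm conv\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Projections and $n$-term approximation]{Consecutive projections and the optimal rate of $n$-term approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{L_\alpha\}$ be a family of closed subspaces of a Hilbert space, and let $x_n$ be consecutive orthogonal projections of a point $x_0\in\sum L_\alpha^\perp$ onto them. We ask how fast $x_n$ can be driven to zero by a choice of the order, with constants independent of the family. For the greedy order the best such exponent is known to be $0.182\dots$. We show that for the best order it is $1/2$.

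For hyperplanes we obtain $|x_n|\le 700\,s(x_0)/\sqrt n$, where $s$ is the natural $\ell_1$-norm on $\sum L_\alpha^\perp$. Up to the constant, this cannot be improved even by best $n$-term approximation. The proof rests on a strengthening of Maurey's lemma in which the approximating set is well conditioned. For arbitrary subspaces an explicit rule gives the rate $\log n/\sqrt n$, and no order can guarantee more than $\sqrt{\log n/n}$. For $\beta<1/2$ we characterize the points which some order sends to zero at the rate $n^{-\beta}$. We also answer a question of Borodin and Kopeck\'a on the orders that remotest projections can follow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\{L_\alpha\}$ be a finite or infinite family of closed subspaces of a real Hilbert space $H$, with $\bigcap L_\alpha=\{0\}$. We write $P_\alpha$ for the orthogonal projection onto $L_\alpha$, and put $Q_\alpha=I-P_\alpha$. A starting point $x_0$ and an {\em order} $\alpha_1,\alpha_2,\dots$ determine the {\em consecutive projections}
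\begin{equation}\label{cons}
x_n=P_{\alpha_n}x_{n-1},\qquad n=1,2,\dots.
\end{equation}
Their convergence can be arbitrarily slow, so rates are studied on the dense subspace $Y$ of finite sums of vectors $y_\alpha\in L_\alpha^\perp$. It carries the norm
$$
s(y)=\inf\Big\{\sum|y_\alpha|:\ y=\sum y_\alpha,\ y_\alpha\in L_\alpha^\perp\Big\}\ge |y|.
$$

The basic example comes from a {\em dictionary}, that is, a set $D$ of unit vectors with dense linear span. The subspaces are then the hyperplanes $g^\perp$, $g\in D$, and (\ref{cons}) becomes
\begin{equation}\label{hyp}
x_n=x_{n-1}-\langle x_{n-1},g_n\rangle g_n,\qquad g_n\in D.
\end{equation}
The multiples of the closed convex hull of $D\cup(-D)$ form the class $A_1(D)\supset Y$, normed by the gauge $\|\cdot\|_{A_1}$ of this hull. By Maurey's lemma \cite{P}, every $x_0\in A_1(D)$ is within $\|x_0\|_{A_1}/\sqrt n$ of a linear combination of $n$ elements of $D$. Orthonormal bases show that this rate is optimal. Since $x_0-x_n$ in (\ref{hyp}) is such a combination, no order of projections can do better.

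The following is known about the two classical orders.
\begin{enumerate}
\item[(C)] {\em The cyclic order.} For $K$ subspaces and $x_0\in Y$, Borodin and Kopeck\'a \cite{BK} proved a polynomial rate with an exponent depending on $K$. Reich and Zalas \cite{RZ} improved it to $o(n^{-1/2})$. The constants in these estimates depend on $K$.
\item[(R)] {\em The remotest order.} Here each step goes to the subspace farthest from the current point. This is the pure greedy algorithm, or matching pursuit; see \cite{BK}. The estimate $|x_n|\le Cs(x_0)n^{-\beta}$ holds with an absolute constant for $\beta=1/6$ \cite{DT}, and even for $\beta=0.182$ \cite{S}. Klusowski and Siegel \cite{KS} proved that the exponent $0.182\dots$ of \cite{S} is sharp on $A_1(D)$.
\end{enumerate}
For random orders, estimates independent of the family were obtained recently in \cite{DD,SK}. They concern the mean distance from $x_n$ to the subspaces, and not $|x_n|$.

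Thus one order has the right exponent, and the other has the right constant. The orthogonal and relaxed greedy algorithms have both \cite{DT,BCDD}, but at every step they change the coefficients found earlier. This leads to the question studied here:
\smallskip

\noindent{\em Can projections alone, taken in a suitable order, attain the rate of best $n$-term approximation uniformly over all families?}
\smallskip

To state the answer, put
$$
E_n(x)=\inf_{\alpha_1,\dots,\alpha_n}|P_{\alpha_n}\cdots P_{\alpha_1}x|,
\qquad
\kappa_n(x)=\inf_{y\in Y}\Big(|x-y|+\frac{s(y)}{\sqrt n}\Big).
$$
The second quantity is the $K$-functional of the pair $(H,Y)$ at $n^{-1/2}$.

For hyperplanes the answer is yes. Our main result, Theorem~\ref{main}, gives
$$
E_n(x)\le 700\,\kappa_n(x)
$$
for every dictionary and every $x\in H$. Up to the constant, this is the estimate known for the orthogonal greedy algorithm \cite{BCDD}. Hence the exponent $0.182\dots$ is due to the greedy choice of $g_n$, and not to the form of the step (\ref{hyp}). The proof uses Theorem~\ref{stable}, which shows that the approximating sets in Maurey's lemma can be taken nested and well conditioned.

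For general subspaces the answer is no, but only a logarithm is lost. In Theorem~\ref{rule} an explicit rule with no parameters gives $|x_n|\le 128\,s(x_0)(1+\ln n)/\sqrt n$. By Theorem~\ref{lower}, a factor $\sqrt{\log n}$ is unavoidable in any order. The exact power of the logarithm remains open. For $\beta<1/2$ there is no loss at all: the rule converges at the rate $n^{-\beta}$ whenever some order does, and this happens precisely when $\kappa_n(x_0)=O(n^{-\beta})$ (Corollary~\ref{char}).

The closest earlier work known to us is the recursive greedy algorithm of Livshits \cite{L}. It expands elements of $A_1(D)$ at a rate which is optimal on the power scale. The idea of returning to elements already used, on which Theorem~\ref{rule} is based, comes from there. The proof of Theorem~\ref{main} follows a different route.

Finally, Problem~4 of \cite{BK} asks whether every order without immediate repetitions is the remotest order for some three subspaces and some starting point. Theorem~\ref{any} shows that one triple of planes in $\R^6$ serves for all such orders.

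\section{Maurey's lemma with stable sets}

In this section we approximate a point of a convex hull by convex combinations of few vectors which are far from being linearly dependent.

We call a set $S=\{g_1,\dots,g_m\}$ of unit vectors {\em $W$-stable} if there are weights $w_k>0$ with $\sum w_k\le W$ such that
\begin{equation}\label{st}
\Big|\sum_{k=1}^m c_kg_k\Big|^2\ge\sum_{k=1}^m\frac{c_k^2}{w_k},\qquad c\in\R^m.
\end{equation}
The empty set is $W$-stable for every $W>0$. A finite set is $W$-stable for all large $W$ if and only if it is linearly independent. Since (\ref{st}) forces $w_k\ge1$, a $W$-stable set has at most $W$ elements. Moreover, if it is nonempty, then
\begin{equation}\label{rho}
\max_{g\in S}|\langle z,g\rangle|\ge\frac{|z|}{\sqrt W},\qquad z\in\spn S.
\end{equation}
Indeed, for $z=\sum c_kg_k$ the Cauchy--Schwarz inequality and (\ref{st}) give $\sum|c_k|\le\sqrt W|z|$, while $|z|^2\le\sum|c_k|\cdot\max_k|\langle z,g_k\rangle|$.

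The next lemma halves the stability constant without increasing the sum of the coefficients. We minimize a least squares functional with a concave penalty. It is known in sparse optimization that such penalties force the active vectors to be independent; see, e.g., \cite{CXY}. Our penalty is adapted to the weights in (\ref{st}) and is bounded by an absolute constant.

\begin{lemma}\label{halving}
Let $S$ be $W$-stable and $h\in\conv(S\cup\{0\})$. Then there are a $W/2$-stable set $S'\subset S$ and $h'\in\conv(S'\cup\{0\})$ with
$$
|h-h'|\le 68/\sqrt W.
$$
\end{lemma}

\begin{proof}
1. Put $R=\sqrt{512}$, so that $3R<68$. If $\sqrt W|h|\le 2R$, we take $S'=\emptyset$ and $h'=0$. Assume that $\sqrt W|h|>2R$.

Let $S=\{g_1,\dots,g_m\}$ have the weights $w_k$, and put $p_k=w_k/W$; then $\sum p_k\le1$. For $c\in\R^m$ write $Bc=\sum c_kg_k$. The map $B$ is injective, and $h=Ba$ with $a_k\ge0$, $\sum a_k\le1$. On the orthant $\R^m_+$ we consider the functions
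$$
G_\mu(b)=W|h-Bb|^2+\mu\sum_k b_k,\qquad
\Phi(b)=8\sum_k p_k\Big(8-\frac{b_k}{p_k}\Big)_+^2,
$$
where $\mu\ge0$. Note that $0\le\Phi\le R^2$.

The strongly convex quadratic function $G_\mu$ has a unique minimizer $b^\mu\in\R^m_+$, which depends continuously on $\mu$. We have $b^0=a$. Also $b^\mu\to0$ as $\mu\to\infty$, because $\mu\sum b^\mu_k\le G_\mu(0)=W|h|^2$. Hence we can fix $\mu>0$ with
\begin{equation}\label{mu}
\sqrt W\,|h-Bb^\mu|=2R.
\end{equation}
Let $b$ be a global minimizer of the continuous coercive function $G_\mu-\Phi$ on $\R^m_+$. We put $h'=Bb$ and $S'=\{g_k:\ b_k>0\}$.

2. We estimate $|h-h'|$ and $\sum b_k$. Since $0\le\Phi\le R^2$,
\begin{equation}\label{almost}
G_\mu(b)\le G_\mu(c)+R^2,\qquad c\in\R^m_+.
\end{equation}
As $b^\mu$ minimizes $G_\mu$ on a convex set,
\begin{align*}
G_\mu(b)-G_\mu(b^\mu)&=\langle\nabla G_\mu(b^\mu),b-b^\mu\rangle+W|Bb-Bb^\mu|^2\\
&\ge W|Bb-Bb^\mu|^2.
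\end{align*}
So (\ref{almost}) with $c=b^\mu$ gives $\sqrt W|h'-Bb^\mu|\le R$, and by (\ref{mu})
$$
R\le\sqrt W\,|h-h'|\le3R.
$$
The right inequality is the required estimate. The left one, together with (\ref{almost}) for $c=a$, gives
$$
R^2+\mu\sum b_k\le G_\mu(b)\le\mu\sum a_k+R^2.
$$
Thus $\sum b_k\le1$, and $h'\in\conv(S'\cup\{0\})$.

3. It remains to prove that $S'$ is $W/2$-stable. Split its indices into
$$
I_1=\{k:\ 0<b_k<8p_k\},\qquad I_2=\{k:\ b_k\ge8p_k\}.
$$
Let $c\in\R^m$ be supported on $I_1\cup I_2$. For small $t>0$ both points $b\pm tc$ lie in $\R^m_+$, and
$$
G_\mu(b+tc)+G_\mu(b-tc)-2G_\mu(b)=2t^2W|Bc|^2.
$$
All the terms of $\Phi$ are convex, and those with $k\in I_1$ are quadratic near $b$. Therefore, for small $t$,
$$
\Phi(b+tc)+\Phi(b-tc)-2\Phi(b)\ge16t^2\sum_{k\in I_1}\frac{c_k^2}{p_k}.
$$
Since $b$ minimizes $G_\mu-\Phi$, the first of these two second differences is at least the other. Hence
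$$
|Bc|^2\ge8\sum_{k\in I_1}\frac{c_k^2}{w_k}.
$$
Averaging this inequality with (\ref{st}), we obtain
$$
|Bc|^2\ge\sum_{k\in I_1}\frac{c_k^2}{w_k/4}+\sum_{k\in I_2}\frac{c_k^2}{2w_k}.
$$
For $k\in I_2$ we have $2w_k=2Wp_k\le Wb_k/4$. So the sum of the new weights is at most $W/4+(W/4)\sum b_k\le W/2$.
\end{proof}

\begin{theorem}\label{stable}
Let $F$ be a finite set of unit vectors and $y\in\conv(F\cup\{0\})$. Then there are sets $S_0\subset S_1\subset\dots\subset F$ and points $h_j\in\conv(S_j\cup\{0\})$ such that $S_j$ is $2^j$-stable and
$$
|y-h_j|\le165\cdot2^{-j/2},\qquad j=0,1,2,\dots.
$$
\end{theorem}

\begin{proof}
Write $y=\sum a_kg_k$ with $g_k\in F$, $a_k>0$ and $\sum a_k\le1$. Suppose that these vectors satisfy a nontrivial relation $\sum c_kg_k=0$. We may assume that $\sum c_k\ge0$, so that some $c_k$ is positive. Replace $a$ by $a-tc$, with the largest $t$ for which all the coefficients stay nonnegative. This removes a vector and does not increase $\sum a_k$. After finitely many repetitions, $y\in\conv(S\cup\{0\})$ for a linearly independent set $S\subset F$.

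The set $S$ is $2^N$-stable for some $N\in\NN$. Put $S_j=S$ and $h_j=y$ for $j\ge N$. For $j=N-1,\dots,0$, let $S_j$ and $h_j$ be given by Lemma~\ref{halving} applied to $S_{j+1}$, $h_{j+1}$ and $W=2^{j+1}$. Then
$$
|y-h_j|\le68\sum_{i>j}2^{-i/2}=68(\sqrt2+1)\,2^{-j/2}<165\cdot2^{-j/2}.\qedhere
$$
\end{proof}

Since $S_j$ has at most $2^j$ elements, Theorem~\ref{stable} contains Maurey's lemma up to the constant. It may also be compared with the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}. There the well conditioned subset has to be large; here it has to approximate a prescribed vector.

\section{The optimal rate for hyperplanes}

By (\ref{rho}), remotest projections within a stable set converge exponentially fast on its span; compare \cite[Theorem~1(i)]{BK}. We run them within the sets $S_1,S_2,\dots$ in turn.

\begin{theorem}\label{main}
Let $D$ be a dictionary and $y\in Y$. Then there are $g_1,g_2,\ldots\in D$ such that for every $x_0\in H$ the projections (\ref{hyp}) satisfy
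$$
|x_n|\le|x_0-y|+\frac{700\,s(y)}{\sqrt n},\qquad n\in\NN.
$$
\end{theorem}

\begin{proof}
A product of projections is a linear contraction, so it suffices to treat $x_0=y\ne0$. The vectors $g$ and $-g$ define the same hyperplane, so we may assume that $D=-D$. Choose a finite representation $y=\sum a_ku_k$ with $u_k\in D$, $a_k>0$ and $\sum a_k\le1.06\,s(y)$. After scaling, $\sum a_k=1$, and it is enough to achieve $|x_n|\le660/\sqrt n$.

Let $S_j$ be the sets of Theorem~\ref{stable}, and put $\eps_j=165\cdot2^{-j/2}$. We proceed in stages $j=1,2,\dots$. If $S_j$ is empty, stage $j$ is skipped. Otherwise it consists of $2^{j+1}$ steps (\ref{hyp}), in each of which $g_n$ maximizes $|\langle x_{n-1},g\rangle|$ over $g\in S_j$. As $y\ne0$, only finitely many stages are skipped.

Let $z_j$ be the point reached after stage $j$, and $z_0=y$. We claim that
\begin{equation}\label{inv}
z_j\in y+\spn S_j,\qquad |z_j|^2\le2\eps_j^2.
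\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and write $z_{j-1}=u+v$ with $u\perp S_j$ and $v\in\spn S_j$. Because $S_{j-1}\subset S_j$, the vector $u$ is also the component of $y$ orthogonal to $S_j$. Hence $|u|\le\eps_j$. Furthermore, $|v|^2\le2\eps_{j-1}^2=4\eps_j^2$.

If $S_j$ is empty, then $v=0$ and (\ref{inv}) follows. Otherwise each step of stage $j$ leaves $u$ unchanged. By (\ref{rho}), it multiplies the squared norm of the component in $\spn S_j$ by at most $1-2^{-j}$. Therefore
$$
|z_j|^2\le\eps_j^2+4\eps_j^2(1-2^{-j})^{2^{j+1}}\le(1+4e^{-2})\eps_j^2\le2\eps_j^2,
$$
which proves (\ref{inv}).

The first $j$ stages take at most $2^{j+2}-4$ steps. Given $n$, choose $j\ge0$ with $2^{j+2}-4\le n<2^{j+3}-4$. Then
$$
|x_n|^2\le|z_j|^2\le2\cdot165^2\cdot2^{-j}\le\frac{660^2}{n}.\qedhere
$$
\end{proof}

\begin{corollary}\label{dict}
For every dictionary and every $x\in H$ we have $E_n(x)\le700\,\kappa_n(x)$. Moreover,
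$$
\frac1{2\sqrt n}\le\sup_{D}\ \sup_{\|x\|_{A_1}\le1}E_n(x)\le\frac{700}{\sqrt n},\qquad n\in\NN.
$$
\end{corollary}

\begin{proof}
The first statement follows by taking the infimum over $y$. If $\|x\|_{A_1}\le1$, then $x$ is a limit of points $y$ with $s(y)\le1$, so $\kappa_n(x)\le n^{-1/2}$. For the lower estimate, let $D$ be an orthonormal basis $\{e_k\}$ and $x=(e_1+\dots+e_{2n})/(2n)$. Any $n$ projections leave at least $n$ of these coordinates unchanged.
\end{proof}

\begin{remark}\label{gs}
Let $G$ be a positive semidefinite matrix with unit diagonal. The Gauss--Seidel relaxations for the system $Gc=Gc^*$, started at $0$, can be ordered so that after $n$ single relaxations
$$
\langle G(c-c^*),c-c^*\rangle\le700^2\,\|c^*\|_{\ell_1}^2/n,
$$
whatever the size and the condition number of $G$.
\end{remark}

\begin{proof}
Realize $G$ as the Gram matrix of unit vectors $u_k$. Relaxing the $k$-th equation projects $\sum_l(c_l^*-c_l)u_l$ onto $u_k^\perp$, so Theorem~\ref{main} applies.
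\end{proof}

For $x_0\in Y$, one order in Theorem~\ref{main} serves for all $n$. For $x_0\in A_1(D)\setminus Y$ it serves up to any prescribed number of steps, but it depends on that number.

\begin{problem}
Does every $x_0\in A_1(D)$ admit a single infinite order with $|x_n|=O(n^{-1/2})$?
\end{problem}

\section{Remotest projections with returns}

Theorem~\ref{main} needs a representation of $y$ in advance, and it does not apply to subspaces of higher codimension. We now describe a rule for an arbitrary family which uses only the current point and the record of the steps made.

For each $\alpha$, let $a_\alpha\in L_\alpha^\perp$ be the sum of the vectors removed so far by projections onto $L_\alpha$. Initially $a_\alpha=0$. A projection of the current point $x$ onto $L_\alpha$ replaces $a_\alpha$ by $a_\alpha+Q_\alpha x$. Thus always $x=x_0-\sum a_\alpha$. Put $A=\sum|a_\alpha|$. While $x\ne0$, the next step is chosen as follows.
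\begin{enumerate}
\item[(a)] {\em Return step.} If $A>0$ and some $\alpha$ satisfies
$$
|a_\alpha+Q_\alpha x|\le|a_\alpha|-\frac{|x|^2}{4A},
$$
project onto any such $L_\alpha$.
\item[(b)] {\em Remote step.} Otherwise project onto any $L_\alpha$ for which $|Q_\alpha x|$ is at least $\frac12\sup_\gamma|Q_\gamma x|$, and at least $|Q_\gamma x|$ for every $\gamma$ used before.
\end{enumerate}
A remotest subspace qualifies in (b) whenever it exists. In any case (b) can be carried out, since only finitely many indices have been used. A return step always goes to a subspace used before, and it decreases $A$. If $x=0$ is reached, the process stays there. We call the resulting sequence {\em remotest projections with returns}.

We need a classical inequality of Copson and Stechkin, and include its short proof.

\begin{lemma}\label{stechkin}
For nonnegative $d_1,\dots,d_m$,
$$
\sum_{k=1}^m d_k\le\sqrt2\sum_{k=1}^m\frac1{\sqrt k}\Big(\sum_{l=k}^m d_l^2\Big)^{1/2}.
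$$
\end{lemma}

\begin{proof}
The left side equals $\sum_k\sum_{l\ge k}d_l/l$. Apply the Cauchy--Schwarz inequality to the inner sum, and use $\sum_{l\ge k}l^{-2}\le2/k$.
\end{proof}

\begin{theorem}\label{rule}
For every family $\{L_\alpha\}$ and every $x_0\in H$, remotest projections with returns satisfy
\begin{equation}\label{direct}
|x_n|\le\frac{128}{\sqrt n}\sum_{k=1}^n\frac{\kappa_k(x_0)}{\sqrt k},\qquad n\in\NN.
\end{equation}
In particular, $x_n\to0$, and for every $y\in Y$
$$
|x_n|\le256\,|x_0-y|+128\,s(y)\,\frac{1+\ln n}{\sqrt n}.
$$
\end{theorem}

\begin{proof}
1. Fix $y\in Y$, and put $\eps=|x_0-y|$ and $s=s(y)$. Consider the $(m+1)$-st remote step, $m\ge0$. Let $x$ be the point before it, and $d$ its length. The set $U$ of the indices used so far has at most $m$ elements. No return step is available, so
$$
\sum_{\alpha\in U}\big(|a_\alpha|^2-|a_\alpha+Q_\alpha x|^2\big)\le\frac{|x|^2}2.
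$$
Indeed, for $A>0$ each term is at most $2|a_\alpha|\cdot|x|^2/(4A)$, and for $A=0$ no term is positive. On the other hand, the sum equals
$$
-2\langle x_0-x,x\rangle-\sum_{\alpha\in U}|Q_\alpha x|^2\ge2|x|^2-2\langle x_0,x\rangle-md^2.
$$
Since $\sup_\alpha|Q_\alpha x|\le2d$, we have $\langle x_0,x\rangle\le\eps|x|+2sd$. Hence
$$
\tfrac32|x|^2\le2\eps|x|+4sd+md^2.
$$
Consequently, if $|x|>8\eps$, then
\begin{equation}\label{alt}
16sd\ge|x|^2\qquad\text{or}\qquad md^2\ge|x|^2.
\end{equation}

2. Let $r_m$ be the norm of the point just after the $m$-th remote step, and $r_0=|x_0|$. We prove by induction that
\begin{equation}\label{rm}
r_m\le\max\Big\{8\eps,\ \frac{16s}{\sqrt{m+1}}\Big\}.
\end{equation}
For $m=0$ this follows from $|x_0|\le\eps+s$. Assume (\ref{rm}) for $m$, and suppose that $r_{m+1}>8\eps$. With $x$ and $d$ as in Step~1, we have $r_{m+1}^2=|x|^2-d^2$ and $8\eps<|x|\le r_m$. So $|x|^2\le256s^2/(m+1)$, and (\ref{alt}) applies. In its first case
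$$
\frac1{r_{m+1}^2}\ge\frac1{|x|^2}+\frac{d^2}{|x|^4}\ge\frac{m+1}{256s^2}+\frac1{256s^2}.
$$
In the second case $m\ge1$, and $r_{m+1}^2\le|x|^2(1-1/m)\le|x|^2\frac{m+1}{m+2}$. Both cases give (\ref{rm}) for $m+1$.

Write $\kappa_k=\kappa_k(x_0)$. As $y$ was arbitrary, (\ref{rm}) yields
\begin{equation}\label{rk}
r_m\le16\,\kappa_{m+1}.
\end{equation}

3. Fix $n$ with $x_n\neq0$, and put $\Sigma=\sum_{k\le n}\kappa_k/\sqrt k$. Suppose that $m$ of the first $n$ steps are remote, with lengths $d_1,\dots,d_m$. By the Pythagorean theorem, $\sum_{l\ge k}d_l^2\le r_{k-1}^2$. Only remote steps can increase $A$, and the $k$-th of them adds at most $d_k$. By Lemma~\ref{stechkin} and (\ref{rk}), throughout the first $n$ steps
$$
A\le d_1+\dots+d_m\le16\sqrt2\,\Sigma.
$$

If $m\ge n/2$, then $\kappa_{m+1}\le\sqrt2\,\kappa_n$. Also $\kappa_n\le\Sigma/\sqrt n$, because $\kappa_k$ is nonincreasing. Hence $|x_n|\le r_m\le16\sqrt2\,\Sigma/\sqrt n$.

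If $m<n/2$, there are more than $n/2$ return steps. A return step from $x$ has length at least $|x|^2/(4A)$, so it increases $|x|^{-2}$ by at least $1/(16A^2)\ge2^{-13}\Sigma^{-2}$. No step decreases $|x|^{-2}$. Hence $|x_n|^{-2}\ge2^{-14}n\Sigma^{-2}$, and (\ref{direct}) is proved.

The last estimate of the theorem follows from $\kappa_k\le|x_0-y|+s(y)/\sqrt k$. It implies $x_n\to0$, since $Y$ is dense in $H$.
\end{proof}

The direct estimate (\ref{direct}) has an inverse, which is valid in every order.

\begin{lemma}\label{inverse}
Any consecutive projections (\ref{cons}) satisfy
$$
\kappa_n(x_0)\le\frac3{\sqrt n}\sum_{k=1}^n\frac{|x_{k-1}|}{\sqrt k},\qquad n\in\NN.
$$
\end{lemma}

\begin{proof}
Denote the last sum by $\Sigma$, and take $y=x_0-x_n$. Lemma~\ref{stechkin}, applied to $d_k=|x_k-x_{k-1}|$, gives $s(y)\le\sqrt2\,\Sigma$. Since the norms do not increase, $|x_0-y|=|x_n|\le\Sigma/\sqrt n$.
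\end{proof}

\begin{corollary}\label{char}
Let $0<\beta<1/2$. For every family $\{L_\alpha\}$ and every $x_0\in H$ the following are equivalent:
\begin{enumerate}
\item[(i)] $|x_n|=O(n^{-\beta})$ for some order of projections;
\item[(ii)] $\kappa_n(x_0)=O(n^{-\beta})$;
\item[(iii)] $|x_n|=O(n^{-\beta})$ for remotest projections with returns.
\end{enumerate}
More precisely, if some order gives $|x_n|\le M(n+1)^{-\beta}$ for all $n\ge0$, then remotest projections with returns give $|x_n|\le384(\frac12-\beta)^{-2}Mn^{-\beta}$ for all $n\ge1$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{inverse} and Theorem~\ref{rule} with the inequality $\sum_{k\le n}k^{-1/2-\beta}\le n^{1/2-\beta}/(\frac12-\beta)$.
\end{proof}

By \cite{KS}, the return steps cannot be omitted from (iii) when $\beta>0.183$.

\section{A logarithm is necessary for general subspaces}

Theorem~\ref{main} does not extend to subspaces of unbounded codimension. In particular, a bound $C\,s(x_0)/\sqrt n$ for $K$ subspaces must have $C$ growing with $K$, whichever order is used.

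\begin{theorem}\label{lower}
Let $J,n\in\NN$, $K=2^J$ and $n\ge KJ/256$. Then there are $K$ subspaces of codimension $J$ in a Euclidean space, and a point $x_0$ with $s(x_0)\le1$, such that
$$
E_n(x_0)^2\ge2^{-15}\,\frac Jn.
$$
\end{theorem}

\begin{proof}
1. The subspaces are indexed by the $K$ leaves $\omega$ of the binary tree of depth $J$. We identify a node $v$ of depth $j\in\{0,\dots,J-1\}$ with the set of the $|v|=2^{J-j}$ leaves below it, and put
$$
\tau_v=\frac{2^jJ}{256\,n}\le\frac12.
$$
Take orthonormal vectors $e_v$ and $e_{v,\omega}$, where $v$ runs over these nodes and $\omega\in v$. Define
$$
g_{v,\omega}=\sqrt{1-\tau_v}\,e_v+\sqrt{\tau_v}\,e_{v,\omega},\qquad
\xi_v=\frac1{|v|}\sum_{\omega\in v}g_{v,\omega}.
$$
The spaces $H_v=\spn\{g_{v,\omega}:\ \omega\in v\}$ are mutually orthogonal; let $H$ be their sum. Let $L_\omega^\perp$ be spanned by the $J$ orthonormal vectors $g_{v,\omega}$ with $v\ni\omega$. Then $P_\omega$ acts on $H_v$ as the projection along $g_{v,\omega}$ if $\omega\in v$, and as the identity otherwise. Put
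$$
x_0=\sum_\omega\frac1{K\sqrt J}\sum_{v\ni\omega}g_{v,\omega}=\sum_v\frac{2^{-j}}{\sqrt J}\,\xi_v,
$$
where $j$ denotes the depth of $v$. The first representation shows that $s(x_0)\le1$.

2. Fix a product $T$ of $n$ projections, and let $N(\omega)$ be the number of its factors equal to $P_\omega$. Call a node $v$ {\em exceptional} if $T$ uses some leaf of $v$, and the leaf $\omega$ of $v$ used first satisfies $N(\omega)>1/(64\tau_v)$. We claim that
\begin{equation}\label{left}
|T\xi_v|^2\ge\tau_v/64\qquad\text{if $v$ is not exceptional.}
\end{equation}

Write $\tau=\tau_v$. If no leaf of $v$ is used, then $|T\xi_v|^2=|\xi_v|^2\ge1-\tau\ge\tau$. Otherwise let $\omega$ be the first one, and let $\xi'=P_\omega\xi_v$. We have $\langle\xi_v,g_{v,\omega}\rangle=1-\tau+\tau/|v|$. Therefore
$$
\langle\xi',e_{v,\omega}\rangle=-\sqrt\tau\,(1-\tau)\Big(1-\frac1{|v|}\Big)\le-\frac{\sqrt\tau}4,
\qquad
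|\xi'|^2\le|\xi_v-g_{v,\omega}|^2\le\tau.
$$
Thus the squared lengths of the later steps of this vector add up to at most $\tau$. Only the steps $P_\omega$ affect its coordinate along $e_{v,\omega}$, and such a step of length $d$ changes it by $\sqrt\tau\,d$ in absolute value. By the Cauchy--Schwarz inequality, the total change is at most $\sqrt\tau\sqrt{N(\omega)\tau}\le\sqrt\tau/8$. This proves (\ref{left}).

3. Give a node of depth $j$ the weight $2^{-j}$; the total weight is $J$. If an exceptional node of depth $j$ has the first leaf $\omega$, then $2^{-j}<JN(\omega)/(4n)$. A leaf lies in only one node of each depth. Hence the exceptional nodes with the first leaf $\omega$ have total weight at most $JN(\omega)/(2n)$. As $\sum N(\omega)=n$, all exceptional nodes together weigh at most $J/2$. Summing (\ref{left}) over the other nodes, we obtain
$$
|Tx_0|^2\ge\sum\frac{4^{-j}}J\cdot\frac{\tau_v}{64}=\frac1{2^{14}n}\sum2^{-j}\ge\frac J{2^{15}n}.\qedhere
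$$
\end{proof}

Take $J=\lceil\frac12\log_2n\rceil$, so that $KJ\le K^2\le4n$. Together with Theorem~\ref{rule}, this gives the following.

\begin{corollary}\label{two}
For $n\ge2$,
$$
\frac1{256}\sqrt{\frac{\log_2n}n}\le\sup\ \sup_{s(x)\le1}E_n(x)\le128\,\frac{1+\ln n}{\sqrt n},
$$
where the outer supremum is over all families of subspaces.
\end{corollary}

\begin{problem}
Find the exact order of the supremum in Corollary~\ref{two}. Is it $O(n^{-1/2})$ for subspaces of bounded codimension?
\end{problem}

\section{Remotest projections can follow any order}

In \cite[Theorem~5]{BK} the remotest order for three planes is shown to be non-periodic for a suitable starting point. Its only evident restriction is that an index cannot be repeated immediately, unless the origin has been reached. We show that there is no other restriction, which solves Problem~4 of \cite{BK}. The proof is a horseshoe construction. Shift dynamics in matching pursuit was found earlier, for a different dictionary, in \cite{DMA}.

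\begin{theorem}\label{any}
For every $K\ge3$ there are planes $L_1,\dots,L_K\subset\R^{2K}$ with the following property. Let $i(n)\in\{1,\dots,K\}$ satisfy $i(n)\ne i(n+1)$ for all $n\ge0$. Then there is $x_0$ such that, for the points $x_{n+1}=P_{i(n)}x_n$, the plane $L_{i(n)}$ is the unique remotest one from $x_n$ for every $n\ge0$.
\end{theorem}

\begin{proof}
Let $u_k,v_k$ be the standard basis of $\R^2$ rotated through the angle $k/(2K)$. For a small $\eps\in(0,1)$ and $i\ne j$, define invertible maps of $\R^2$ and cones by
\begin{align*}
A_{ji}z&=\langle z,v_j\rangle v_i+\eps\langle z,u_j\rangle u_i,\\
U_j&=\{z\ne0:\ |\langle z,v_j\rangle|\le\eps|\langle z,u_j\rangle|\}.
\end{align*}
Then $A_{ji}^*=A_{ij}$ and $\|A_{ji}\|=1$. So the block matrix with identities on the diagonal and $A_{ji}/K$ in position $(j,i)$ is symmetric and positive definite. Regarding it as a Gram matrix, we obtain linear isometries $T_k:\R^2\to\R^{2K}$ with $T_j^*T_i=A_{ji}/K$. Put $L_k=T_k\R^2$. These planes meet pairwise only at $0$, and
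$$
P_jT_iz=T_jA_{ji}z/K,\qquad i\ne j.
$$

For sufficiently small $\eps$ and all $i\ne j$, two facts hold.
\begin{enumerate}
\item[(a)] If $z\in U_j$, then $L_j$ is the unique remotest plane from $T_iz$. Indeed, $T_iz$ lies in $L_i$ but not in $L_j$, and for $k\ne i,j$
$$
|A_{ji}z|\le\sqrt2\,\eps|z|<|\langle z,v_k\rangle|\le|A_{ki}z|.
$$
\item[(b)] $A_{ji}^{-1}U_k\subset U_j$ for every $k$. Indeed, the lines through $z\in U_k$ and $u_i$ form an angle of at most $\frac12+\eps<\pi/4$. So $|\langle z,v_i\rangle|\le|\langle z,u_i\rangle|$, while $A_{ji}^{-1}z=\langle z,v_i\rangle v_j+\eps^{-1}\langle z,u_i\rangle u_j$.
\end{enumerate}

Choose $i(-1)\ne i(0)$, and put $M_0=I$ and $M_{n+1}=A_{i(n)\,i(n-1)}M_n$. By (b), the cones $M_n^{-1}U_{i(n)}$ decrease. They meet the unit circle in nonempty compact sets, so they have a common point $z$. For $x_0=T_{i(-1)}z$ we get $x_n=K^{-n}T_{i(n-1)}M_nz$ with $M_nz\in U_{i(n)}$, and (a) completes the proof.
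\end{proof}

\end{document}
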